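# A short proof of the Akagi–Miyakawa existence theorem for $p$-Laplace systems with locally integrable forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Miyakawa proved existence and local weighted estimates for monotone elliptic systems with absorption, when the forcing is only locally integrable and lies below the duality exponent. We derive both the a priori estimate and the convergence of approximate solutions from one elementary inequality. The proof needs no Whitney decomposition, Muckenhoupt theory, Lipschitz truncation, biting lemma or div–curl lemma. We also make explicit the condition on unbounded domains that the original proof uses, and show that the estimate can fail without it.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open, let $1<p<r<\infty$, and put $\kappa=pr/(r-p)$. Consider, for $u:\Omega\to\mathbb R^N$,
$$
-\operatorname{div}A(x,\nabla u)+|u|^{r-2}u=-\operatorname{div}(|f|^{p-2}f)+|g|^{r-2}g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}
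$$
Here $A$ is a Carathéodory function satisfying
$$
A(x,\xi):\xi\ge C_1|\xi|^p-\beta_1(x),\qquad |A(x,\xi)|\le C_2|\xi|^{p-1}+\beta_2(x),
$$
$$
(A(x,\xi)-A(x,\tilde\xi)):(\xi-\tilde\xi)\ge0,
$$
with $C_1,C_2>0$, $0\le\beta_1\in L^1_{\rm loc}(\overline\Omega)$ and $0\le\beta_2\in L^{p'}_{\rm loc}(\overline\Omega)$. As in [AM], a *distributional solution* satisfies the equation against all test functions in $C_c^\infty(\Omega;\mathbb R^N)$, and $\eta u\in W^{1,1}_0(\Omega)$ for every $\eta\in C_c^\infty(\mathbb R^d)$.

We write $B_R=B(0,R)$ and $\Omega_R=\Omega\cap B_R$. The average over a ball $B$ is $\langle\cdot\rangle_B$, and $M$ is the centred Hardy–Littlewood maximal operator. Functions are extended by zero, and target spaces are omitted from the notation.

### Known results

Brezis [Br] and Boccardo–Gallouët–Vázquez [BGV] showed that absorption removes the need for growth conditions on the data. Estimates below the duality exponent go back to Iwaniec [I] and Lewis [L]. Bulíček and Schwarzacher [BS] proved existence for systems without absorption when $f\in L^{p-\varepsilon}(\Omega)$. They used a relative truncation built on Whitney cubes, together with the weighted biting div–curl lemma of Bulíček–Diening–Schwarzacher [BDS]. That lemma rests on Chacon's biting lemma and a weighted Lipschitz truncation.

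With the same tools, Akagi and Miyakawa [AM, Theorem 2.2] obtained the following for possibly unbounded Lipschitz domains. Let $\varepsilon>0$ be small, and let
$$
q=p-\varepsilon,\qquad s=qr/p,\qquad f\in L^q_{\rm loc}(\overline\Omega),\qquad g\in L^s_{\rm loc}(\overline\Omega). \tag{1}
$$
Then (P) has a distributional solution $u\in W^{1,q}_{\rm loc}(\overline\Omega)\cap L^s_{\rm loc}(\overline\Omega)$ such that
$$
\int_{\Omega_R}(|\nabla u|^p+|u|^r)\,\omega\le C_0\Big(\int_{\Omega_{2R}}(|f|^p+|g|^r+\beta_1+\beta_2^{p'})\,\omega+\delta^{-\varepsilon}R^{d-\kappa}\Big) \tag{2}
$$
for all $R>0$ and $\delta\in(0,1]$. The constant $C_0$ is independent of $f,g,R,\delta$, and
$$
\omega=(Mh+\delta)^{-\varepsilon},\qquad h=(|f|+|g|^{s/q})\chi_{\Omega_{2R}}. \tag{3}
$$
I know of no other proof of this theorem.

### The domain and the theorem

Unbounded Lipschitz domains are not defined in [AM]. The proof there invokes the truncation lemmas of [BS, §3] for cubes of arbitrary size. Those lemmas use the Lipschitz hypothesis in the form of the density bound
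$$
|B(z,t)\setminus\Omega|\ge\theta\,|B(z,t)|\qquad\text{for all } z\in\partial\Omega,\ t>0, \tag{4}
$$
with some $\theta>0$. We assume less: for some $\ell\in(0,\infty]$ and $c_\Omega>0$,
$$
\int_{B(z,t)}|v|\le c_\Omega\, t\int_{B(z,t)}|\nabla v|\qquad\text{for all } v\in C_c^\infty(\Omega),\ z\in\partial\Omega,\ 0<t<\ell. \tag{H}
$$
By Poincaré's inequality, (H) holds whenever (4) holds for $t<\ell$.

**Theorem 1.** *Assume (H). There are $\varepsilon_0\in(0,p/r]$ and $C_0$, depending only on $d,N,p,r,C_1,C_2,c_\Omega$, with the following property. If $0<\varepsilon<\varepsilon_0$ and (1) holds, then (P) has a distributional solution $u\in W^{1,q}_{\rm loc}(\overline\Omega)\cap L^s_{\rm loc}(\overline\Omega)$ such that, for all $R,\delta>0$ and $\omega$ as in (3),*
$$
\int_{\Omega_R}(|\nabla u|^p+|u|^r)\,\omega\le C_0\int_{\Omega_{2R}}\big(|f|^p+|g|^r+\beta_1+\beta_2^{p'}+R^{-\kappa}+\ell^{-\kappa}\big)\,\omega. \tag{5}
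$$

Since $\omega\le\delta^{-\varepsilon}$, **the case $\ell=\infty$ gives the full theorem of [AM]**, with $C_0$ now independent of $\varepsilon$. This case includes every domain satisfying (4), in particular $\mathbb R^d$, bounded Lipschitz domains and Lipschitz epigraphs.

Every Lipschitz domain with uniform charts, such as an exterior domain, satisfies (H) for some $\ell>0$. For these domains Theorem 1 gives existence, and it gives (2) for $R\le\ell$. One cannot have (2) for all $R$ in this generality: Section 5 disproves it for the exterior of a disc. So the statement in [AM] must be read with a large-scale condition such as (4). Domains whose charts degenerate at infinity so badly that (H) fails are covered neither here nor by the argument of [AM].

### What is new

The main new point is Proposition 3. It says that a weak formulation remains almost true after the weight $\omega$ is inserted. The error has a small part and a compact part, and the splitting comes from the lower semicontinuity of $Mh$. The same inequality then gives the a priori estimate and rules out concentration of the weighted energy. Thus Minty's classical argument applies directly, and the weighted biting div–curl lemma is not needed. The proposition itself is proved by one mollification and one Schur test, which replace the Whitney cube computations of [AM, §5].

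Several ideas are borrowed. The weight comes from [BDS, BS]. Modifying a test function on $\{Mh>\lambda\}$ and integrating in $\lambda$ is the strategy of [BS], in the tradition of [L]. Mollification with variable radius is classical; see [HPR] and its references. The iteration over radii is standard and is also used in [AM].

Besides basic facts on Lebesgue and Sobolev spaces, including the Poincaré and Rellich theorems on balls, we use two textbook results:

* $M$ is of weak type $(1,1)$ and is bounded on $L^q(\mathbb R^d)$ for $q>1$.
* (Browder–Minty) A continuous, monotone, coercive map from a reflexive Banach space to its dual is onto.

The constants $c,C>0$ depend only on the parameters listed in Theorem 1. In particular, they never depend on $\varepsilon$.

## 2. A Schur test

In Sections 2 and 3, let $0\le h\in L^1(\mathbb R^d)$ and $\delta>0$ be arbitrary, and put
$$
w=Mh+\delta,\qquad \gamma=\min\{1/p',\,1/r\}.
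$$
The function $w$ is finite a.e. It is lower semicontinuous, being a supremum of continuous functions.

Fix $\lambda$ such that the closed set $E=\{w\le\lambda\}$ is nonempty, and define
$$
\varrho(x)=\tfrac16\operatorname{dist}(x,E),\qquad B^x=B(x,3\varrho(x)).
$$

**Lemma 2.** *For $m\in\{p,r\}$, $\sigma>0$ and measurable $a,b\ge0$,*
$$
\int_{\{0<\varrho<\sigma\}}a(x)\,\langle b\rangle_{B^x}\,dx\le C\int_{\{0<\varrho<2\sigma\}}(a^{m'}+b^m)\Big(\frac\lambda w\Big)^{\gamma}.
$$

*Proof.* We first recall the argument of Coifman and Rochberg [CR] showing that, for $\alpha\in\{1/m,1/m'\}$,
$$
\langle w^\alpha\rangle_B\le C\lambda^\alpha\qquad\text{for every ball $B$ that meets }E. \tag{6}
$$
Let $B$ have radius $t$, take $z\in B\cap E$, and put $h_1=h\chi_{B(z,4t)}$. Then $\|h_1\|_1\le4^d\lambda|B|$. If $y\in B$ and $B(y,T)\not\subset B(z,4t)$, then $T>2t$, so $B(y,T)\subset B(z,2T)$. Hence $w\le Mh_1+(2^d+1)\lambda$ on $B$. The weak type bound gives $|\{y\in B:w(y)>\mu\lambda\}|\le C|B|/\mu$ for all $\mu>0$. Since $\alpha<1$, this implies (6).

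Now let $P(x,y)=\chi_{B^x}(y)/|B^x|$ if $0<\varrho(x)<\sigma$, and $P(x,y)=0$ otherwise. Where $P\ne0$ we have $|\varrho(x)-\varrho(y)|<\varrho(x)/2$. In particular, both points lie in $\{0<\varrho<2\sigma\}$, and $|x-y|<6\varrho(y)$. Applying (6) to $B(x,7\varrho(x))$ and to $B(y,7\varrho(y))$ gives
$$
\int P(x,y)\,w(y)^{1/m}\,dy\le C\lambda^{1/m},\qquad \int P(x,y)\,w(x)^{1/m'}\,dx\le C\lambda^{1/m'}.
$$
Integrate Young's inequality
$$
a(x)b(y)\le a(x)^{m'}\Big(\frac{w(y)}{w(x)}\Big)^{1/m}+b(y)^m\Big(\frac{w(x)}{w(y)}\Big)^{1/m'}
$$
against $P(x,y)\,dx\,dy$. The lemma follows because $\gamma\le\min\{1/m,1/m'\}$ and $\lambda/w<1$ on $\{\varrho>0\}$. ∎

## 3. The key inequality

We treat the gradient and the function as a pair. For $(\xi,y)\in\mathbb R^{d\times N}\times\mathbb R^N$ put
$$
\Phi(\xi,y)=|\xi|^p+|y|^r,\qquad \Phi^*(\xi,y)=|\xi|^{p'}+|y|^{r'},\qquad\text{and let}\quad Dv=(\nabla v,v).
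$$
We shall use Young's inequality in the form
$$
(ab)^p\le a^r+b^\kappa\qquad(a,b\ge0). \tag{7}
$$
For $\sigma>0$ define
$$
w_\sigma(x)=\inf_{B(x,12\sigma)}w,\qquad \tau_\sigma=1-\frac{w_\sigma}{w}.
$$
Since $w$ is lower semicontinuous and finite a.e.,
$$
0\le\tau_\sigma\le1,\qquad \tau_\sigma\to0\ \text{ a.e. as }\sigma\to0. \tag{8}
$$

**Proposition 3.** *Assume (H). Let $U=\Omega_T$ for some $T>0$, let $0<\varepsilon\le\gamma/2$, and put $\omega=w^{-\varepsilon}$. Suppose that $\Phi^*(G)\in L^1(U)$ and that*
$$
\int_UG\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(U).
$$
*Then, for all $v\in C_c^\infty(U)$ and $\sigma>0$,*
$$
\Big|\int_UG\cdot Dv\;\omega\Big|\le C\varepsilon\int_U\big(\Phi^*(G)+\Phi(Dv)+\ell^{-\kappa}\big)\,\tau_\sigma\,\omega+\delta^{-\varepsilon}K_\sigma\|G\|_{L^1(U)}\|v\|_{L^1(U)}, \tag{9}
$$
*where $K_\sigma=C(\sigma^{-d}+\sigma^{-d-1})$.*

*Proof.* By truncation and mollification, the equation for $G$ holds for every Lipschitz function $\varphi$ on $\mathbb R^d$ that vanishes outside $U$. The set $U$ satisfies (H) with the same $\ell$ and with a constant $C$. Indeed, $\partial U\subset\partial\Omega\cup\partial B_T$, and at least half of any ball centred on $\partial B_T$ lies outside $U$.

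*The test function.* Let $\lambda,E,\varrho$ be as in Section 2. Fix $0\le\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and set
$$
\bar v(x)=\int v(x+\varrho(x)y)\,\psi(y)\,dy,\qquad \zeta(x)=\min\Big\{1,\frac{\operatorname{dist}(x,U^c)}{\varrho(x)}\Big\},\qquad \varphi=\zeta\bar v,
$$
with $\zeta=1$ on $E$. Then $\bar v$ is bounded and Lipschitz, $\varphi=v$ on $E$, and $\varphi=0$ outside $U$.

The function $\varphi$ is Lipschitz too. To see this, let $2d_0=\operatorname{dist}(\operatorname{supp}v,U^c)$. We have $\bar v=0$ wherever both $\varrho<d_0$ and $\operatorname{dist}(\cdot,U^c)<d_0$. So $\varphi$ is unchanged if $\zeta$ is replaced by the Lipschitz function $\min\{1,\operatorname{dist}(\cdot,U^c)/\max\{\varrho,d_0\}\}$.

Thus $\varphi$ is an admissible test function and $D\varphi=Dv$ a.e. on $E$. Therefore
$$
\int_{U\cap E}G\cdot Dv=-\int_{U\setminus E}G\cdot D\varphi. \tag{10}
$$

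*Pointwise bounds.* For a.e. $x\notin E$, letting the derivative fall on either $v$ or $\psi$ gives
$$
|\bar v|\le C\langle|v|\rangle_{B(x,\varrho)},\qquad |\nabla\bar v|\le C\langle|\nabla v|\rangle_{B^x},\qquad |\nabla\bar v|\le C\varrho^{-d-1}\|v\|_1.
$$
Moreover $|\nabla\zeta|\le2/\varrho$, and $\nabla\zeta=0$ a.e. on $\{\zeta=1\}\setminus E$.

If $x\in U\setminus E$ and $\zeta(x)<1$, there is $z\in\partial U$ with $B(x,\varrho)\subset B(z,2\varrho)\subset B^x$. When $2\varrho<\ell$, (H) gives $|\bar v|/\varrho\le C\langle|\nabla v|\rangle_{B^x}$. Otherwise $1/\varrho\le2/\ell$. Hence, a.e. on $U\setminus E$,
$$
|\nabla\varphi|\le C\big\langle|\nabla v|+|v|/\ell\big\rangle_{B^x},\qquad |\varphi|\le C\langle|v|\rangle_{B^x}, \tag{11}
$$
and $|D\varphi|\le K_\sigma\|v\|_1$ where $\varrho\ge\sigma$.

*Integration over the levels.* Split the right side of (10) into the parts where $\varrho<\sigma$ and where $\varrho\ge\sigma$. On the first part use (11) and Lemma 2, with $m=p$ for $\nabla\varphi$ and $m=r$ for $\varphi$. By (7), $(|v|/\ell)^p\le|v|^r+\ell^{-\kappa}$. Also, $0<\varrho<2\sigma$ implies $w_\sigma\le\lambda<w$. We obtain
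$$
\Big|\int_{U\cap\{w\le\lambda\}}G\cdot Dv\Big|\le C\int_{U\cap\{w_\sigma\le\lambda<w\}}\big(\Phi^*(G)+\Phi(Dv)+\ell^{-\kappa}\big)\Big(\frac\lambda w\Big)^\gamma+K_\sigma\|G\|_1\|v\|_1.
$$
This is trivially true if $E=\emptyset$, so it holds for every $\lambda>\delta$. Multiply by $\varepsilon\lambda^{-1-\varepsilon}$ and integrate over $\lambda\in(\delta,\infty)$. Then (9) follows from Fubini's theorem, since $\int_w^\infty\varepsilon\lambda^{-1-\varepsilon}\,d\lambda=\omega$ and
$$
\int_{w_\sigma}^w\varepsilon\lambda^{-1-\varepsilon}\Big(\frac\lambda w\Big)^\gamma d\lambda=\frac{\varepsilon\,\omega}{\gamma-\varepsilon}\Big(1-\Big(\frac{w_\sigma}w\Big)^{\gamma-\varepsilon}\Big)\le\frac{2\varepsilon}\gamma\,\tau_\sigma\,\omega.\qquad∎
$$

## 4. Proof of Theorem 1

We use (9) twice: with $\sigma\to\infty$ in Step 2, and with $\sigma\to0$ in Step 4. Each use imposes one smallness condition on $\varepsilon_0$. We also take $\varepsilon_0\le\gamma/2$. This ensures that $\varepsilon_0\le p/r$, $q>\max\{1,p-1\}$ and $s>\max\{1,r-1\}$.

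### Step 1. Approximation and function spaces

Suppressing the variable $x$, put
$$
\mathcal A(\xi,y)=(A(x,\xi),|y|^{r-2}y),\qquad F=(|f|^{p-2}f,|g|^{r-2}g),\qquad F_k=F\chi_{\{|F|\le k\}},
$$
$$
\Gamma=|f|^p+|g|^r+\beta_1+\beta_2^{p'}+\ell^{-\kappa}.
$$
The map $\mathcal A$ is monotone, and
$$
\mathcal A(Z)\cdot Z\ge c\,\Phi(Z)-\beta_1,\qquad \Phi^*(\mathcal A(Z))\le C\big(\Phi(Z)+\beta_2^{p'}\big). \tag{12}
$$
Apply the Browder–Minty theorem in the closure of $C_c^\infty(\Omega_k)$ in $W^{1,p}\cap L^r$. It gives $u_k$ in this space such that $G_k=\mathcal A(Du_k)-F_k$ satisfies
$$
\int G_k\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega_k).
$$
Since $\Phi^*(F_k)\le\Gamma$, (12) and Young's inequality give
$$
c\,\Phi(Du_k)\le G_k\cdot Du_k+C\Gamma,\qquad \Phi^*(G_k)\le C\big(\Phi(Du_k)+\Gamma\big). \tag{13}
$$

Given $R,\delta>0$, take $h$ and $\omega=w^{-\varepsilon}$ from (3), and consider only $k\ge2R$. Since $h\in L^q$, we have $w\in L^q_{\rm loc}(\mathbb R^d)$. Since $w\ge h$ a.e., we have $(|f|^p+|g|^r)\omega\le h^q$ on $\Omega_{2R}$. Hence $\Gamma\omega\in L^1(\Omega_{2R})$.

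For any number $a\ge0$ we have $a^{q/p}\le a\omega+w^q$, as one sees by comparing $a$ with $w^p$. This gives continuous embeddings of reflexive spaces over $\Omega_T$:
$$
\begin{aligned}
Y_T&:=L^p(\omega\,dx)\times L^r(\omega\,dx)\hookrightarrow L^q\times L^s,\\
Y_T^*&\phantom{:}=L^{p'}(\omega\,dx)\times L^{r'}(\omega\,dx)\hookrightarrow L^{q/(p-1)}\times L^{s/(r-1)}.
\end{aligned} \tag{14}
$$
Let $V_T\subset W_0^{1,q}(\Omega_T)$ be the closure of $C_c^\infty(\Omega_T)$ in the norm $\|Dv\|_{Y_T}$. By continuity, (9) holds for $G=G_k$, $T\le2R$ and all $v\in V_T$. Since $\omega$ is bounded, $\eta u_k\in V_T$ for every $\eta\in C_c^\infty(B_T)$.

Given radii $t<T$, a *cutoff* will mean a function $\eta\in C_c^\infty(B_T)$ with $0\le\eta\le1$, $\eta=1$ on $B_t$, and $|\nabla\eta|\le2/(T-t)$. By the product rule and (7),
$$
D(\eta z)=\eta Dz+(\nabla\eta\otimes z,0),\qquad \Phi(D(\eta z))\le C\big(\Phi(Dz)+|\nabla\eta|^\kappa\big). \tag{15}
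$$

### Step 2. The a priori estimate

Let $I(t)=\int_{\Omega_t}\Phi(Du_k)\,\omega$, which is finite. For $R\le t<T\le2R$ and a cutoff $\eta$, (13) and (15) give
$$
cI(t)\le\Big|\int_{\Omega_T}G_k\cdot D(\eta u_k)\,\omega\Big|+\int_{\Omega_T}\Phi^*(G_k)^{1/p'}|u_k||\nabla\eta|\,\omega+C\int_{\Omega_T}\Gamma\omega.
$$
Estimate the first term by (9), using $\tau_\sigma\le1$ and letting $\sigma\to\infty$, so that $K_\sigma\to0$. For the second term, $1/p'+1/r+1/\kappa=1$, so
$$
\Phi^*(G_k)^{1/p'}|u_k||\nabla\eta|\le\varepsilon_0\big(\Phi^*(G_k)+|u_k|^r\big)+C(\varepsilon_0)|\nabla\eta|^\kappa.
$$
Using (13) and (15) again, we get
$$
I(t)\le C\varepsilon_0\,I(T)+C(\varepsilon_0)\int_{\Omega_{2R}}\big(\Gamma+(T-t)^{-\kappa}\big)\omega.
$$
Require $C\varepsilon_0\le2^{-\kappa-1}$, and iterate along the radii $t_j=(2-2^{-j})R$. Since $I(2R)<\infty$ and $\sum_j2^{-(\kappa+1)j}2^{\kappa(j+1)}<\infty$, this yields
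$$
\int_{\Omega_R}\Phi(Du_k)\,\omega\le C_0\int_{\Omega_{2R}}(\Gamma+R^{-\kappa})\,\omega\qquad(k\ge2R). \tag{16}
$$

### Step 3. Weak limits

Use (12), (14) and (16) with $\delta=1$ and $R=1,2,\dots$, and pass to a diagonal subsequence. We obtain $u$ and $S$ such that, on every $\Omega_R$,
$$
Du_k\rightharpoonup Du\ \text{ in }L^q\times L^s,\qquad \mathcal A(Du_k)\rightharpoonup S\ \text{ in }L^{q/(p-1)}\times L^{s/(r-1)}.
$$
Rellich's theorem on balls, applied to the zero extensions, gives $u_k\to u$ in $L^1(\Omega_R)$.

For every $R$ and $\delta$, the two sequences are bounded in $Y_R$ and $Y_R^*$ respectively, by (16) and (12). By (14) they converge weakly in these spaces too. So (5) follows from (16) by weak lower semicontinuity.

Closed subspaces are weakly closed, so $\eta u\in V_T$ whenever $T\le R$ and $\eta\in C_c^\infty(B_T)$. As $R$ is arbitrary, this gives the boundary condition. Finally, $F_k\to F$ in $Y_R^*$ by dominated convergence, and therefore
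$$
\int(S-F)\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
$$
It remains to show that $S=\mathcal A(Du)$.

### Step 4. The monotonicity defect vanishes

Fix $R$, take $\delta=1$, and put $z_k=u_k-u$. On $\Omega_R$, the sequence $z_k$ tends to $0$ in $L^1(\omega\,dx)$ and is bounded in $L^r(\omega\,dx)$. Since $1<p<r$, it tends to $0$ in $L^p(\omega\,dx)$. For $t\le R$ define
$$
Q_k=\big(\mathcal A(Du_k)-\mathcal A(Du)\big)\cdot Dz_k\ge0,\qquad L(t)=\limsup_{k\to\infty}\int_{\Omega_t}Q_k\,\omega<\infty.
$$
We claim that $L(t)=0$ for all $t<R$.

Let $t<T\le R$, and let $\eta$ be a cutoff. By (15),
$$
\eta Q_k=G_k\cdot D(\eta z_k)-G_k\cdot(\nabla\eta\otimes z_k,0)+\eta\big(F_k-\mathcal A(Du)\big)\cdot Dz_k.
$$
Integrate against $\omega$. The second term contributes $o(1)$, because $G_k$ is bounded in $Y_R^*$ and $z_k\to0$ in $L^p(\omega\,dx)$. So does the third, because $F_k\to F$ in $Y_R^*$ and $Dz_k\rightharpoonup0$ in $Y_R$. Thus
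$$
L(t)\le\limsup_{k\to\infty}\Big|\int_{\Omega_T}G_k\cdot D(\eta z_k)\,\omega\Big|. \tag{17}
$$

Next, apply (12) and Young's inequality to the identity
$$
\mathcal A(Du_k)\cdot Du_k=Q_k+\mathcal A(Du_k)\cdot Du+\mathcal A(Du)\cdot Dz_k.
$$
This gives $\Phi(Du_k)\le C(Q_k+\Phi(Du)+\Gamma)$. Hence, by (13) and (15),
$$
\Phi^*(G_k)+\Phi(D(\eta z_k))+\ell^{-\kappa}\le C(Q_k+\Psi),\qquad \Psi:=\Phi(Du)+\Gamma+|\nabla\eta|^\kappa.
$$
Here $\Psi$ does not depend on $k$, and $\Psi\omega\in L^1(\Omega_R)$.

Now estimate (17) by (9), with $v=\eta z_k\in V_T$ and $\sigma$ fixed. The last term of (9) tends to $0$ as $k\to\infty$, because $G_k$ is bounded in $L^1(\Omega_R)$ and $z_k\to0$ in $L^1(\Omega_R)$. Therefore
$$
L(t)\le C\varepsilon L(T)+C\varepsilon\int_{\Omega_R}\Psi\,\tau_\sigma\,\omega.
$$
As $\sigma\to0$, the integral tends to $0$ by (8) and dominated convergence. Require $C\varepsilon_0\le\frac12$. Then $L(t)\le\frac12L(T)$ for all $t<T\le R$. Inserting intermediate radii gives $L(t)\le2^{-n}L(R)$ for every $n$, which proves the claim.

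### Step 5. Minty's argument

Let $t<R$. Step 4 and the weak convergence $Dz_k\rightharpoonup0$ give $\int_{\Omega_t}\mathcal A(Du_k)\cdot Dz_k\,\omega\to0$. For bounded measurable $H$ and $\mu>0$, monotonicity then yields
$$
0\le\int_{\Omega_t}\big(\mathcal A(Du_k)-\mathcal A(Du-\mu H)\big)\cdot(Dz_k+\mu H)\,\omega\ \longrightarrow\ \mu\int_{\Omega_t}\big(S-\mathcal A(Du-\mu H)\big)\cdot H\,\omega.
$$
Divide by $\mu$ and let $\mu\to0$, using dominated convergence. Applying the result to $H$ and $-H$ gives
$$
\int_{\Omega_t}(S-\mathcal A(Du))\cdot H\,\omega=0.
$$
Since $\omega>0$ a.e. and $H,t,R$ are arbitrary, $S=\mathcal A(Du)$ a.e. in $\Omega$. This proves Theorem 1. ∎

## 5. A large-scale condition on the domain is necessary

This section is not used in the proof above. It shows that the term $\ell^{-\kappa}$ in (5) cannot be dropped, even for a smooth domain.

**Proposition 4.** *Let $d=p=2<r$, $N=1$, $A(x,\xi)=\xi$, $\beta_1=\beta_2=0$, $g=0$ and $\Omega=\{|x|>1\}$. Let $0<\varepsilon<2/r$. There is no constant $C_0$ such that, for every bounded compactly supported $f$, some distributional solution of (P) satisfies (2) for all $R>0$ and $\delta\in(0,1]$.*

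*Proof.* Suppose there is. For $t>0$, let $u_t$ be such a solution for
$$
f_t=t\,\chi_{\{1<|x|<2\}}\,\frac x{|x|}.
$$
On $\Omega$, the function $M|f_t|$ is comparable to $t|x|^{-2}$. Since $\kappa>2=d$, letting $R\to\infty$ and then $\delta\to0$ in (2) gives
$$
\int_\Omega(|\nabla u_t|^2+|u_t|^r)\,|x|^{2\varepsilon}\,dx\le C't^2, \tag{18}
$$
with $C'$ independent of $t$.

Let $a_t(\rho)$ be the mean of $u_t/t$ over the circle $|x|=\rho$. By (18), the derivatives $a_t'$ are bounded in $\mathcal H=L^2((1,\infty),\rho^{1+2\varepsilon}d\rho)$. By the Cauchy–Schwarz inequality, $\mathcal H$ embeds continuously in $L^1(1,\infty)$. So $a_t$ has a limit at infinity, and this limit is $0$ because $u_t\in L^r(\Omega)$. The boundary condition gives $a_t(1)=0$. Hence $\int_1^\infty a_t'=0$.

Let $y$ be a weak limit of $a_t'$ in $\mathcal H$ along a sequence $t\to0$. Then $y\in L^1(1,\infty)$ and $\int_1^\infty y=0$.

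Test (P) with $\phi(|x|)$, where $\phi\in C_c^\infty(1,\infty)$. By (18) and Hölder's inequality,
$$
2\pi\int_1^\infty\big(a_t'-\chi_{(1,2)}\big)\,\phi'\rho\,d\rho=-\frac1t\int_\Omega|u_t|^{r-2}u_t\,\phi(|x|)\,dx=O(t^{1-2/r})\to0.
$$
Therefore $y=\chi_{(1,2)}+c_0/\rho$ for some constant $c_0$. Integrability forces $c_0=0$. Then $\int_1^\infty y=1$, a contradiction. ∎

## References

[AM] G. Akagi, H. Miyakawa, *Existence of distributional solutions to degenerate elliptic systems for locally integrable forcing*, arXiv:2410.00585 (2024).

[BGV] L. Boccardo, T. Gallouët, J. L. Vázquez, *Nonlinear elliptic equations in $\mathbb R^N$ without growth restrictions on the data*, J. Differential Equations 105 (1993), 334–363.

[Br] H. Brezis, *Semilinear equations in $\mathbb R^N$ without condition at infinity*, Appl. Math. Optim. 12 (1984), 271–282.

[BDS] M. Bulíček, L. Diening, S. Schwarzacher, *Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems*, Anal. PDE 9 (2016), 1115–1151.

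[BS] M. Bulíček, S. Schwarzacher, *Existence of very weak solutions to elliptic systems of $p$-Laplacian type*, Calc. Var. Partial Differential Equations 55 (2016), Art. 52.

[CR] R. R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

[HPR] M. Hintermüller, K. Papafitsoros, C. N. Rautenberg, *Variable step mollifiers and applications*, arXiv:1910.02751 (2019).

[I] T. Iwaniec, *$p$-harmonic tensors and quasiregular mappings*, Ann. of Math. (2) 136 (1992), 589–624.

[L] J. L. Lewis, *On very weak solutions of certain elliptic systems*, Comm. Partial Differential Equations 18 (1993), 1515–1537.
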